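\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\mcX}{{\mathcal X}}
\newcommand{\Jn}{\textsc{Join}}
\newcommand{\Auc}{\textsc{JoinAuction}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\Loss}{\mathrm{Loss}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Top}{\mathrm{top}}

\begin{document}

\title{Dominant-Strategy Local Mechanisms for\\ Stable Matching and Unit-Demand Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A local computation mechanism tells any participant her allocation and her payment after reading a small part of the market. We show that in sparse matching markets, locality, dominant-strategy truthfulness and near-optimality can be achieved together, on worst-case inputs and with a number of probes that does not depend on the size of the market.

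For stable matching with arbitrary lists of bounded length on the men's side, we give a deterministic local mechanism that is strategyproof for the men. Its output becomes stable once an $\eps$-fraction of the women, all of them unmatched, are removed. For unit-demand auctions of bounded degree, in which both the desired items and their values are private, we give a universally truthful local mechanism with expected welfare at least $(1-\eps)$ times the optimum. This refutes a conjecture of Hassidim, Mansour and Vardi. We also show that the conjecture does hold for deterministic mechanisms when values are unbounded and may differ between items: with values in $[1,W]$, approximation ratio $\alpha$ requires $\Omega(\min\{n^{1/3},\log W/\log 2\alpha\})$ probes.

Both positive results come from one rule: give every participant the best outcome she receives in any small matching that is free of justified envy.
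\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider a clearinghouse that assigns millions of applicants to positions, or a platform that sells millions of items. A participant wants to know only what she gets and what she pays. A \emph{local computation algorithm} (LCA) \cite{RTVX11} answers such a question by reading a small part of the input, and its answers to different questions fit together into one feasible solution. When the participants are strategic, we also want them to have no reason to lie. Hassidim, Mansour and Vardi \cite{HMV} combined the two requirements in the notion of a \emph{local computation mechanism}.

The requirements pull against each other. The classical truthful mechanisms for matching markets, Gale-Shapley and VCG, compute exact solutions, and an exact solution can depend on reports that are arbitrarily far away. Stopping the computation early restores locality but destroys truthfulness. The mechanisms of \cite{HMV} therefore make several concessions. Their stable matching mechanism assumes random lists and is truthful only ex ante. Their unit-demand auctions assume random sets of desired items, guarantee half of the optimal welfare, and need either the sets or the values to be public. The paper asks whether the factor $1/2$ can be beaten and how far the distributional assumptions can be relaxed. It also conjectures that no truthful local mechanism exists when the sets and the values are both private.\footnote{These are Open questions 3, 5 and 2 in the arXiv version of \cite{HMV}. We read the conjecture as referring to mechanisms with a nontrivial welfare guarantee.}

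We show that these concessions are unnecessary. Call a matching \emph{fair} if nobody prefers an item that was given to someone of lower priority. Our mechanism considers all fair matchings of at most $L$ pairs, for a constant $L$, and gives each participant the best item she gets in any of them. These choices never conflict, they cannot be manipulated, and they can be computed locally. Although every matching considered has constant size, together they clear almost the whole market.

Our results are the following.

\paragraph{Stable matching}
Suppose that every man lists at most $k$ women. Nothing else is assumed, and a woman may appear on any number of lists. Let $M^*$ be the size of a stable matching. We give a deterministic local mechanism in which it is a dominant strategy for a man to report his true list (Theorem~\ref{thm:stable}). It matches at least $(1-\eps)M^*$ pairs, and all blocking pairs involve a set of at most $\eps M^*$ unmatched women. The number of probes depends only on $k$ and $\eps$. If the network of possible pairs is public, the mechanism can be implemented in $O(k/\eps)$ distributed rounds (Theorem~\ref{thm:network}). This dependence on $\eps$ is optimal even for algorithms that ignore incentives. To our knowledge, no strategyproof local mechanism for almost stable matching was known for general preferences, even when all degrees are bounded.

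\paragraph{Unit-demand auctions}
Suppose that every buyer wants at most $d$ items and every item is wanted by at most $d$ buyers. The sets are private. So are the values, which may differ from item to item and need not be bounded above. We give a universally truthful local mechanism whose expected welfare is at least $(1-\eps)$ times the optimum (Theorem~\ref{thm:auction}). The number of probes depends only on $d$ and $\eps$, and the whole market shares $O(\log(d/\eps))$ random bits. This refutes the conjecture of \cite{HMV}, improves their $1/2$ to $1-\eps$, and replaces random inputs by worst-case inputs of bounded degree. The random model of \cite{HMV} is covered as well.

\paragraph{Deterministic auctions}
If the values lie in a bounded range $[1,W]$, no randomness is needed (Theorem~\ref{thm:detauction}). Without such a bound it is needed: a deterministic truthful mechanism with approximation ratio $\alpha$ makes $\Omega(\min\{n^{1/3},\log W/\log 2\alpha\})$ probes, already for $d=2$ (Theorem~\ref{thm:lower}). On the same instances a deterministic algorithm that ignores incentives obtains ratio $2$ with $O(1)$ probes.

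\medskip
The constants in our upper bounds are large. With private lists, the number of probes is doubly exponential in a polynomial of $1/\eps$ and the degree. We do not know whether this is necessary.

\subsection{Related Work}

\noindent{\em Local Computation Algorithms:}
LCAs were defined by Rubinfeld et al.\ \cite{RTVX11}; see also \cite{NO08,ARVX12}. Without incentives, approximate matching is well understood in this model. Approximation schemes were given in \cite{MV13} and, for weighted graphs, in \cite{EMR14}. For unweighted bipartite graphs of maximum degree $\Delta$, the lower bound of Behnezhad et al.\ \cite{BRR23} and the recent algorithm of Cohen and Roghani \cite{CR26} put the number of probes at $\Delta^{\Theta(1/\eps)}$.

\smallskip
\noindent{\em Local Mechanisms:}
Besides \cite{HMV}, the closest work is by Hirvonen and Ranjbaran. In \cite{HR24a} they give a fast and truthful distributed mechanism for stable matching when one side has a common ranking with few classes. They also point out that the known fast algorithms for general preferences are not incentive compatible. In \cite{HR24b} they design distributed mechanisms for single-parameter graph problems, and ask whether truthfulness ever has a real cost in locality. Theorem~\ref{thm:lower} exhibits such a cost in a multi-parameter setting.

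\smallskip
\noindent{\em Fair Matchings:}
Matchings without justified envy arise in the study of vacancy chains \cite{BRR97}, and Wu and Roth \cite{WR18} showed that they form a lattice. We use the join operation of that lattice. Our proof of truthfulness is a form of the classical theorem that deferred acceptance is strategyproof for the proposing side \cite{DF81,Rot82,HM05}. The new step is to take the join over all \emph{small} fair matchings, and to show that the result is truthful, local and nearly efficient.

\smallskip
Work on the individual problems is discussed at the beginning of Sections~\ref{sec:stable} and~\ref{sec:auction}.

\subsection{Paper Organization}

Section~\ref{sec:model} sets up a model that covers both marriage markets and auctions. Section~\ref{sec:join} defines the mechanism and proves that it is feasible, truthful and local. We analyze its output for stable matching in Section~\ref{sec:stable}, and for auctions in Section~\ref{sec:auction}. Section~\ref{sec:lower} contains the lower bound, and Section~\ref{sec:open} lists open questions.

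\section{Our Model and Preliminaries}
\label{sec:model}

\subsection{Local Computation Mechanisms}

There are \emph{buyers} and \emph{items}; in a marriage market these are the men and the women. Each buyer submits a report that names some items, and she is an \emph{applicant} of each item that she names. The input is accessed by \emph{probes}. A probe to a buyer returns her report. A probe $(j,s)$ returns the $s$-th applicant of item $j$, or says that there is none. In a marriage market, a woman's applicants are stored in her order of preference.\footnote{If they are stored in some other order, our bounds are multiplied by the largest number of applicants of a woman.}

A \emph{local mechanism} is queried on a buyer or on an item. It returns the partner of that buyer or item, and the payment if there is one. It keeps nothing between queries except a random seed, and for every seed its answers must describe a single matching. Our bounds hold for every query and every seed. When measuring time and space we count a name or a value as one word.

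\subsection{Mechanism Design}

A deterministic mechanism is \emph{truthful}, or \emph{strategyproof}, if no buyer can obtain an outcome she strictly prefers by changing her report, whatever the other reports are. A randomized mechanism is \emph{universally truthful} if it is truthful for every fixed seed. When there are payments, utility is value minus payment, and \emph{voluntary participation} means that a truthful buyer never has negative utility.

The women's preferences are treated as fixed priorities. This is the usual convention, since no stable mechanism is strategyproof for both sides \cite{Rot82}.

\subsection{Markets with Contracts}

We use the language of matching with contracts \cite{HM05}. A \emph{contract} $c$ involves one buyer $i(c)$ and one item $j(c)$. In a marriage market there is one contract for each pair that the woman finds acceptable. In an auction there will be one contract for each pair and each price.

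Every item has a fixed strict \emph{priority} order $\rhd$ on its contracts. The notation $e\rhd c$ always implies that $j(e)=j(c)$. The report $R_i$ of buyer $i$ is a finite list of her contracts, in decreasing order of preference $\succ_i$. She prefers every contract on the list to the empty outcome $\bot$, and she prefers $\bot$ to every other contract. A contract $c$ is \emph{listed} if it appears in $R_{i(c)}$. We omit the subscript of $\succ$ when the buyer is clear.

An \emph{assignment} $\sigma$ gives each buyer $i$ a listed contract $\sigma(i)$ of hers, or $\bot$. We do not require the items to be distinct. The \emph{support} $\supp(\sigma)$ is the set of buyers who get a contract, and $|\sigma|$ is their number. We write $\tau\succeq\sigma$ if $\tau(i)\succeq_i\sigma(i)$ for all $i$. The \emph{join} $\sigma\vee\tau$ gives each buyer the better of her two outcomes. We identify a listed contract $c$ with the assignment that gives $c$ to $i(c)$ and $\bot$ to everyone else.

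\begin{definition}
An assignment $\sigma$ \emph{clears} a listed contract $c$ if $\sigma(i(e))\succ e$ for every listed contract $e\rhd c$. It is \emph{fair} if it clears every contract that it uses.

An item is \emph{wasted} by $\sigma$ if $\sigma$ does not use it, and it has a listed contract $e$ with $e\succ\sigma(i(e))$. A fair assignment that wastes no item is \emph{stable}.
\end{definition}

In a marriage market, a matching is fair exactly when every blocking pair contains an unmatched woman. The women who belong to blocking pairs are then the wasted ones, so this is the usual notion of stability.

\begin{lemma}[cf.\ \cite{WR18}]
\label{lem:basic}
\begin{enumerate}[label=(\alph*),noitemsep]
\item If $\sigma$ clears $c$ and $\tau\succeq\sigma$, then $\tau$ clears $c$.
\item A fair assignment uses every item at most once.
\item A join of fair assignments is fair.
\item If $\sigma$ is fair and clears $c$, then $\sigma\vee c$ is fair.
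\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is immediate. For (b), if $\sigma$ uses two contracts $e\rhd c$, then $\sigma(i(e))=e$, so $\sigma$ does not clear $c$. In (c) and (d), every contract used by the join is cleared by one of the assignments being joined, so by (a) it is cleared by the join.
\end{proof}

\section{The \Jn\ Mechanism}
\label{sec:join}

Let $\mcX$ be a nonempty family of sets of buyers that is closed under taking subsets and \emph{does not depend on the reports}. A \emph{certificate} is a fair assignment whose support belongs to $\mcX$.

\begin{quote}
Mechanism $\Jn_\mcX$: output the join of all certificates.
\end{quote}

We write $\Jn_L$ when $\mcX$ consists of all sets of at most $L$ buyers. In the next theorem, the applicants of an item are assumed to be stored in the order of their highest-priority listed contracts at that item.

\begin{theorem}
\label{thm:join}
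For every $\mcX$, mechanism $\Jn_\mcX$ is strategyproof and outputs a fair matching. If every buyer applies to at most $k$ items, then $\Jn_L$ is computed by a deterministic LCA that makes $(2kL)^{O(L)}$ probes. Its time and space are $(2kL)^{O(L^2)}$ times a polynomial in the length of the longest list that it reads.
\end{theorem}

The output is a fair matching by Lemma~\ref{lem:basic}(b) and (c). We prove strategyproofness in Section~\ref{sec:truth} and locality in Section~\ref{sec:local}.

As an example, take $\ell$ men and $\ell$ women, indexed modulo $\ell$. Man $s$ lists woman $s+1$ and then woman $s$. Woman $s$ prefers man $s$ to man $s-1$. Each single pair $(s,s)$ is a fair assignment, whereas a fair assignment that gives one man his first choice must do so for all of them. Hence $\Jn_L$ returns the man-optimal stable matching if $\ell\le L$, and the woman-optimal one if $\ell>L$. In the second case, a man might drop his second choice in order to start a chain of improvements around the cycle. The chain needs $\ell$ men to reach him, so he ends up unmatched.

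The example shows why we limit the \emph{set of buyers} involved, and not the number of rounds or the distance in the graph of reports. A buyer can change the last two by lying. We now show that whatever she can achieve by lying, she can achieve honestly with the same set of buyers.

\subsection{Truthfulness}
\label{sec:truth}

\begin{lemma}
\label{lem:repair}
Let the profiles $R$ and $R'$ differ only in the report of buyer $i$. Let $\sigma$ be fair for $R'$, and suppose that $c=\sigma(i)$ is listed in $R_i$. Then there is an assignment $\tau$ that is fair for $R$, such that $\supp(\tau)\subseteq\supp(\sigma)$ and $\tau(i)\succeq c$ according to $R_i$.
\end{lemma}

\begin{proof}
Throughout, preferences refer to $R$. Let $X=\supp(\sigma)$ and $j^*=j(c)$. Call a contract $e$ \emph{admissible} if it is listed in $R$, its item is used by $\sigma$, and it is either the contract that $\sigma$ uses at that item or has higher priority than that contract. In particular, $c$ is admissible.

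Let $x\neq i$. Since $\sigma$ is fair for $R'$ and $R'_x=R_x$, every admissible contract $e$ of $x$ satisfies $\sigma(x)\succeq e$. Therefore only buyers in $X$ have admissible contracts. Moreover, for $x\in X\setminus\{i\}$, the first admissible contract on the list of $x$ is $\sigma(x)$.

We run deferred acceptance on the admissible contracts. Initially every $x\in X\setminus\{i\}$ has proposed $\sigma(x)$, and its item holds it. Buyer $i$ is \emph{free}, and $j^*$ is the only item used by $\sigma$ that holds nothing. In each step, the free buyer proposes the first admissible contract on her list that she has not yet proposed.
\begin{itemize}[noitemsep]
\item If she has no such contract, the process stops.
\item If the contract is at $j^*$, then $j^*$ holds it and the process stops.
\item Otherwise the item keeps whichever of its two contracts has higher priority, and the buyer of the other one becomes the free buyer.
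\end{itemize}
The lists are finite, so the process stops. Let $\tau$ consist of the contracts held at the end. Clearly $\supp(\tau)\subseteq X$.

If $i$ ever proposes $c$, the process stops and $c$ is held. So she never proposes anything below $c$, and she never runs out of contracts. Hence $\tau(i)\succeq c$.

To see that $\tau$ is fair, let $f$ be held at the end and let $e\rhd f$ be listed in $R$. Then $e$ is admissible, so $i(e)\in X$. An item always holds the highest-priority contract proposed to it, so $e$ was never proposed. Thus $i(e)$ did not run out of contracts, and she ends with a contract that precedes $e$ on her list. That is, $\tau(i(e))\succ e$.
\end{proof}

Now suppose that buyer $i$, whose true list is $R_i$, obtains $c$ by reporting $R'_i$. If $c$ is $\bot$ or is not on her true list, she has gained nothing. Otherwise $c=\sigma(i)$ for some certificate $\sigma$ for $R'$. Lemma~\ref{lem:repair} gives a fair assignment $\tau$ for $R$ with $\tau(i)\succeq c$. Its support is contained in $\supp(\sigma)$, so it is a certificate for $R$. The truthful report therefore gives $i$ an outcome at least as good as $c$, and $\Jn_\mcX$ is strategyproof.

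\subsection{An LCA implementation of $\Jn_L$}
\label{sec:local}

Let $\Top(j)$ be the set of the first $L+1$ applicants of item $j$, or of all its applicants if there are fewer. Suppose that we are queried on buyer $i$. Let $A_0=\{i\}$, and let $A_{s+1}$ be the union of $A_s$ and the sets $\Top(j)$, over all items $j$ to which a member of $A_s$ applies. The algorithm computes $A_L$ and reads the reports of its members. With $B=k(L+1)+1$ we have $|A_s|\le B^s$, so this takes at most $2B^L$ probes.

\begin{claim}
\label{clm:near}
If a certificate gives $i$ the contract $c$, then so does a certificate with support in $A_{L-1}$.
\end{claim}

\begin{proof}
Let $\sigma$ be such a certificate. For $x\in\supp(\sigma)$, draw an arc from $x$ to every buyer $y$ who lists a contract $e\rhd\sigma(x)$. By fairness, $y\in\supp(\sigma)$. The out-neighbors of $x$ form an initial segment of the applicants of $j(\sigma(x))$, and there are at most $L$ of them, so they lie in $\Top(j(\sigma(x)))$. Restrict $\sigma$ to the buyers reachable from $i$. The restriction is fair, because this set is closed under arcs. Each of its members is reached within $L-1$ arcs, and so belongs to $A_{L-1}$.
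\end{proof}

Let $\sigma$ have size at most $L$ and support in $A_{L-1}$. To decide whether $\sigma$ clears a contract $\sigma(x)$ at item $j$, it suffices to check the buyers in $\Top(j)$, whose reports we have read. Indeed, if an applicant outside $\Top(j)$ lists a contract of higher priority than $\sigma(x)$, then so do all $L+1$ members of $\Top(j)$. One of them gets nothing in $\sigma$, so the check already fails inside $\Top(j)$.

For each $X\subseteq A_{L-1}$ with $|X|\le L$, the algorithm finds the best fair assignment with support in $X$, as follows. It gives every member of $X$ the first entry of her list. As long as some contract in use is not cleared, it moves that contract's buyer to her next entry, or to $\bot$ after the last one. The current assignment dominates every fair $\tau$ with support in $X$ at all times: by Lemma~\ref{lem:basic}(a), a contract that it fails to clear is not used by $\tau$. The final assignment is fair.

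The algorithm returns the best outcome of $i$ over all these sets $X$. By Claim~\ref{clm:near}, this is her outcome in $\Jn_L$. There are at most $(B^L+1)^L$ sets, which gives the time bound.

If an item $j$ is used in the output, then its buyer and all the applicants stored before her lie in the support of a single certificate. So its buyer is in $\Top(j)$, and a query on $j$ reduces to $L+1$ queries on buyers. This completes the proof of Theorem~\ref{thm:join}.

\section{Stable Matching}
\label{sec:stable}

\paragraph{Related work}
Stable matchings exist \cite{GS62}, and they all have the same size \cite{GS85}, which we denote by $M^*$. Flor\'een et al.\ \cite{FKPS10} showed that finding one takes $\Omega(n)$ distributed rounds, even on paths. They also showed that on graphs of maximum degree $\Delta$, stopping the Gale-Shapley algorithm after $O(\Delta^2/\eps)$ rounds leaves at most $\eps$ blocking pairs per matched pair. The mechanism of \cite{HMV} is also a truncation of Gale-Shapley. For unbounded degrees, Ostrovsky and Rosenbaum \cite{OR15} leave an $\eps$-fraction of the edges blocking after polylogarithmically many rounds. Chang and Chatterjee \cite{CC26} recently reduced this to a constant number of rounds, using shared randomness. None of these algorithms comes with a dominant-strategy guarantee.

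\begin{theorem}
\label{thm:stable}
For every $k\ge1$ and $\eps\in(0,1)$ there is a deterministic mechanism for stable matching that is strategyproof for the men, and has the following properties whenever every man lists at most $k$ women.
\begin{enumerate}[noitemsep]
\item Its output is fair, wastes at most $\eps M^*$ women, and matches at least $(1-\eps)M^*$ pairs.
\item It answers every query using $2^{2^{O(k/\eps)}}$ probes, time and space.
\end{enumerate}
\end{theorem}

In the notation of \cite{HMV}, this is an $(O(1),O(1),0)$-local mechanism. If every woman has at most $\Delta$ applicants, there are at most $\eps\Delta M^*$ blocking pairs. Hospitals with a bounded number of positions can be handled in the usual way, by making each position a separate item.

The mechanism is $\Jn_L$ with $L=2^{\lceil k/\eps\rceil}$. To analyze it, we compare it with the Gale-Shapley process in which the \emph{items} make the offers. That process is not strategyproof for the buyers, and the mechanism never runs it. We use it only to exhibit certificates. Since we will need the analysis again for auctions, we carry it out for any market with contracts in which every list has length at most $K$.

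\subsection{The item-proposing process}

An item is \emph{held} if a buyer currently holds one of its contracts. It is \emph{exhausted} if all its listed contracts have been rejected, and it is \emph{active} otherwise. In each round $t=1,2,\ldots$, every active item offers its highest-priority listed contract that it has not offered before. Every buyer then holds the best contract offered to her so far, and rejects the others.

Let $\nu_t$ be the assignment held after round $t$, and let $a_t$ be the number of active items at that time; $\nu_0$ is empty. The process ends in a stable assignment $\nu_\infty$, and we let $M^*=|\nu_\infty|$. The \emph{report graph} joins each item to its applicants.

\begin{claim}
\label{clm:cert}
For every contract $c$ offered in round $t$, there is a fair assignment $\sigma_c$ with $\sigma_c(i(c))\succeq c$ and $|\sigma_c|\le2^{t-1}$. Its support lies within distance $2t-1$ of $j(c)$ in the report graph.
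\end{claim}

\begin{proof}
We use induction on $t$. Every listed contract $e\rhd c$ was rejected in some round $t_e<t$. These rounds are distinct, because an item makes a new offer only in a round after its previous offer was rejected. Buyer $i(e)$ rejected $e$ in favor of a better contract $f(e)$, which was offered no later than round $t_e$.

Let $\sigma$ be the join of the assignments $\sigma_{f(e)}$ over all these $e$; it is empty if there are none. It is fair and it clears $c$. By Lemma~\ref{lem:basic}(d), $\sigma_c=\sigma\vee c$ is fair, and
\[
|\sigma_c|\le 1+\sum_{e}2^{t_e-1}\le 1+\sum_{u=1}^{t-1}2^{u-1}=2^{t-1}.
\]
Each item $j(f(e))$ is within distance $2$ of $j(c)$, which gives the bound on the distance.
\end{proof}

The next claim is the standard averaging argument for truncated Gale-Shapley (cf.\ \cite{FKPS10,HMV}).

\begin{claim}
\label{clm:active}
$a_T\le KM^*/(T+1)$ for every $T\ge 0$.
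\end{claim}

\begin{proof}
A buyer who has received an offer holds a contract from then on, so the number of held items never decreases. Neither does the number of exhausted items. Hence $a_t$ is non-increasing. Exactly $a_t$ offers are made in round $t+1$. Only $M^*$ buyers ever receive an offer, and each receives at most $K$. Therefore $(T+1)a_T\le\sum_{t=0}^{T}a_t\le KM^*$.
\end{proof}

\subsection{Bounding the number of wasted items}

The output of $\Jn_L$ may be quite different from $\nu_T$. However, it is at least as good for every buyer, and this is all we need.

\begin{lemma}
\label{lem:waste}
If $\mu$ is fair and $\mu\succeq\nu_T$, then $\mu$ wastes at most $a_T$ items, and $|\mu|\ge M^*-a_T$.
\end{lemma}

\begin{proof}
Suppose that item $j$ is exhausted after round $T$. Every listed contract $e$ at $j$ satisfies $\mu(i(e))\succeq\nu_T(i(e))\succ e$, so $\mu$ neither uses nor wastes $j$. There are $|\nu_T|+a_T$ other items. Of these, $\mu$ uses $|\mu|\ge|\nu_T|$, so it wastes at most $a_T$. The assignment $\nu_\infty$ uses no exhausted item either, so $M^*\le|\nu_T|+a_T\le|\mu|+a_T$.
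\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $T=\lceil k/\eps\rceil$ and $L=2^T$. By Claim~\ref{clm:cert}, the output $\mu$ of $\Jn_L$ satisfies $\mu\succeq\nu_T$. By Claim~\ref{clm:active} with $K=k$, we have $a_T\le\eps M^*$. Lemma~\ref{lem:waste} now gives the first property, and Theorem~\ref{thm:join} gives the rest.
\end{proof}

\subsection{Public networks}

In distributed computing one usually assumes a fixed bipartite network $\Gamma$, in which each man may list only his neighbors. His ranking, and which of his neighbors he finds acceptable, remain private. In this setting a different family $\mcX$ is much more efficient.

\begin{theorem}
\label{thm:network}
Suppose that $\Gamma$ is fixed and every man lists at most $k$ women. There is a deterministic mechanism that is strategyproof for the men, has the first property of Theorem~\ref{thm:stable}, and runs in $O(k/\eps)$ rounds of the LOCAL model. If $\Gamma$ has maximum degree $\Delta\ge2$, it is an LCA with $\Delta^{O(k/\eps)}$ probes to $\Gamma$ and the reports.
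\end{theorem}

\begin{proof}
Let $T=\lceil k/\eps\rceil$. Let $\mcX$ consist of the sets of men that lie within distance $2T-1$ of some woman in $\Gamma$. This family does not depend on the reports, so $\Jn_\mcX$ is strategyproof. The report graph is a subgraph of $\Gamma$, so by Claim~\ref{clm:cert} the output dominates $\nu_T$. Claim~\ref{clm:active} and Lemma~\ref{lem:waste} apply as before.

Every set in $\mcX$ that contains man $i$ lies within distance $4T-2$ of him, and checking fairness requires two more steps. Hence his outcome is determined by his neighborhood of radius $4T$.
\end{proof}

Replacing $\eps$ by $\eps/(2\Delta)$ leaves at most $\eps$ blocking pairs per matched pair, in $O(\Delta^2/\eps)$ rounds. This is the bound that \cite{FKPS10} obtain without incentives. The dependence on $\eps$ cannot be improved. On a path with $\Theta(1/\eps)$ vertices the output must be exactly stable, which takes $\Omega(1/\eps)$ rounds \cite{FKPS10}; see also \cite[Theorem 4]{CC26}.

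\section{Local Auctions for Unit-Demand Buyers}
\label{sec:auction}

Buyer $i$ has a private value $v_{ij}$ for each item $j$, and her value for a set of items is the largest value of its members. We assume that there is a smallest unit of currency, so that $v_{ij}\in\{0\}\cup[1,\infty)$. A buyer \emph{bids} on the items of positive value, and which items these are is part of her private information. An instance has \emph{degree} $d$ if every buyer bids on at most $d$ items and every item receives at most $d$ bids. The welfare $\SW$ of an outcome is the total value of the buyers for their items, and $\OPT$ is the largest possible welfare.

\paragraph{Related work}
For unit-demand buyers, the VCG mechanism charges the smallest market-clearing prices \cite{Leo83,DGS86}. It needs a maximum matching, which cannot be computed locally \cite{HMV}. The two local mechanisms of \cite{HMV} are greedy and have ratio $1/2$. In one, all values are equal and the sets are private. In the other, the sets are public and each buyer has a single private value. Both settings are special cases of ours. The idea of treating discretized prices as the terms of a contract goes back to \cite{CK81,KC82}.

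\begin{theorem}
\label{thm:auction}
For every $d\ge2$ and $\eps\in(0,1)$ there is a universally truthful mechanism for unit-demand buyers, with voluntary participation and nonnegative payments, that has the following properties on every instance of degree $d$.
\begin{enumerate}[noitemsep]
\item $\expect[\SW]\ge(1-\eps)\OPT$.
\item It answers every query with $2^{2^{O(\eps^{-2}d\log d)}}$ probes, and its seed has $O(\log(d/\eps))$ bits.
\end{enumerate}
Its time and space obey the same bound as the probes, up to a factor polylogarithmic in the largest value read.
\end{theorem}

\subsection{The mechanism}

Let $\eta=\eps/4$, and let $P=\{\eta(1+\eta)^s: s=0,1,2,\ldots\}$ be the set of allowed prices. There is a contract $(i,j,p)$ for every buyer $i$, item $j$ and price $p\in P$. An item gives priority to higher prices, and breaks ties by the index of the buyer. The bids of buyer $i$ are translated into the list of all contracts $(i,j,p)$ with $p<v_{ij}$. The list is sorted by decreasing utility $v_{ij}-p$, with ties broken by the index of the item.

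\begin{quote}
Mechanism $\Auc_L$: run $\Jn_L$ on these lists. A buyer who gets the contract $(i,j,p)$ receives item $j$ and pays $p$. Other buyers receive and pay nothing.
\end{quote}

\begin{lemma}
\label{lem:auctruth}
For every $L$, $\Auc_L$ is truthful and has voluntary participation and nonnegative payments.
\end{lemma}

\begin{proof}
Prices are positive, and a truthful buyer lists only contracts of positive utility. Suppose that a false bid earns her a contract of positive true utility. This contract is on her true list. By Theorem~\ref{thm:join}, the true bid earns her a contract at least as high on that list, and hence at least as much utility.
\end{proof}

The mechanism of Theorem~\ref{thm:auction} chooses $L$ at random. Let $T$ be the smallest power of two with $T\ge10d/\eps^2$, and let $L_t=(d+1)^t$. The mechanism draws $t$ uniformly from $\{1,\ldots,T\}$ and runs $\Auc_{L_t}$.

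By Lemma~\ref{lem:auctruth}, it is universally truthful. The bounds on probes, time and space follow from Theorem~\ref{thm:join}. Here the LCA sorts the applicants of each item it visits by reading the item's bids, which costs a factor $O(d)$. It remains to bound the welfare.

\subsection{Bounding the loss in welfare}

We prove a slightly stronger statement than we need. Assume only that every buyer bids on at most $d$ items. Call an item \emph{light} if it receives at most $d$ bids, and let $\OPT_d$ be the largest welfare that can be obtained using only light items. We show that
\begin{equation}
\label{eq:goal}
\expect[\SW]\ge(1-\eps)\OPT_d .
\end{equation}
On instances of degree $d$ we have $\OPT_d=\OPT$.

Let $\mu$ be a fair assignment. The \emph{marginal contract} of item $j$ is the highest-priority listed contract $c$ at $j$ with $c\succeq\mu(i(c))$, if there is one. Let $p_\mu(j)$ be its price, or $0$ if there is none. By definition, $\mu$ clears every marginal contract. If $\mu$ uses $j$, then by fairness the marginal contract is the one in use. If $\mu$ does not use $j$, then there is a marginal contract exactly when $j$ is wasted. Define
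\[
\Loss(\mu)=\sum_{j\text{ light and wasted by }\mu}p_\mu(j).
\]

\begin{claim}
\label{clm:dual}
Every fair assignment $\mu$ satisfies $\SW(\mu)\ge(1-\eps/2)\OPT_d-\Loss(\mu)$.
\end{claim}

\begin{proof}
Let $u_i\ge0$ be the utility of buyer $i$ in $\mu$. Consider a bid $v_{ij}\ge 1$, and let $p^+$ be the smallest price in $P$ that exceeds $p_\mu(j)$. Then $p^+\le(1+\eta)p_\mu(j)+\eta$.

We have $v_{ij}\le u_i+p^+$. This is clear if $p^+\ge v_{ij}$. Otherwise $(i,j,p^+)$ is listed, and it has higher priority than the marginal contract of $j$ if there is one. So $i$ prefers $\mu(i)$ to it, and $u_i\ge v_{ij}-p^+$. Since $\eta\le\eta v_{ij}$, we get
\[
(1-\eta)v_{ij}\le u_i+(1+\eta)p_\mu(j).
\]
Sum this over the pairs of an optimal matching on the light items. The utilities and the prices of the sold items add up to $\SW(\mu)$, so
\[
(1-\eta)\OPT_d\le(1+\eta)\big(\SW(\mu)+\Loss(\mu)\big).
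\]
Finally, $(1-\eta)/(1+\eta)\ge1-2\eta=1-\eps/2$.
\end{proof}

Lemma~\ref{lem:waste} bounds the \emph{number} of wasted items, which is not enough here. A buyer may leave a very valuable item for a cheap one that gives her slightly more utility, so the loss can jump when $L$ grows. We show that every such jump is repaired at the next value of $L$, so that the loss is small on average. Chang and Chatterjee \cite{CC26} use a random stopping time for a similar reason.

Let $\mu_t$ be the output of $\Jn_{L_t}$. Note that $\mu_{t+1}\succeq\mu_t$.

\begin{claim}
\label{clm:once}
Let $c$ be a listed contract at a light item $j$. There is at most one $t$ such that $\mu_t$ wastes $j$ and $c$ is the marginal contract of $j$ in $\mu_t$.
\end{claim}

\begin{proof}
Let $t$ be the first such index. For each applicant $x$ of $j$, choose a fair assignment of size at most $L_t$ that gives $x$ the outcome $\mu_t(x)$. Let $\sigma$ be the join of these assignments, of which there are at most $d$. It is fair, and it is at least as good as $\mu_t$ for every applicant of $j$, so it clears $c$. By Lemma~\ref{lem:basic}(d), $\sigma\vee c$ is fair. Its size is at most $dL_t+1\le L_{t+1}$.

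Therefore $\mu_s(i(c))\succeq c$ for every $s>t$. If $c$ is the marginal contract in $\mu_s$, then also $c\succeq\mu_s(i(c))$. In that case $\mu_s$ uses $c$, and $j$ is not wasted.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:auction}]
By Claim~\ref{clm:once}, every listed contract at a light item contributes its price to at most one of the quantities $\Loss(\mu_t)$. The prices below $v_{ij}$ form a geometric sequence, whose sum is at most $v_{ij}(1+\eta)/\eta\le5v_{ij}/\eps$. The bids on light items form a bipartite graph of maximum degree at most $d$. By K\H{o}nig's theorem it splits into $d$ matchings, so these bids sum to at most $d\cdot\OPT_d$. Hence
\[
\frac1T\sum_{t=1}^{T}\Loss(\mu_t)\le\frac{5d}{\eps T}\,\OPT_d\le\frac{\eps}{2}\,\OPT_d .
\]
Together with Claim~\ref{clm:dual}, this proves \eqref{eq:goal}.
\end{proof}

\noindent\emph{Note}: Inequality \eqref{eq:goal} also covers the random model of \cite{HMV}, in which degrees are not bounded by a constant. Suppose that each of $n$ buyers has $k$ arbitrary values, and independently attaches them to $k$ distinct random items out of $m$, where $\lambda=kn/m=O(1)$. Let $S=\sum_i\max_jv_{ij}$.

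By Markov's inequality, a given item of a given buyer fails to be light with probability at most $\lambda/d$. So $\expect[\OPT-\OPT_d]\le k\lambda S/d$. Giving every item to a random buyer whose favorite it is shows, by Jensen's inequality, that $\expect[\OPT]\ge S/(1+\lambda)$. Thus any constant $d\ge\max\{2,k,k\lambda(1+\lambda)/\eps\}$ gives $\expect[\SW]\ge(1-2\eps)\expect[\OPT]$. With high probability every item receives $O(\log n)$ bids, and then every query takes $O(\log n)$ probes.

\subsection{Bounded values}

\begin{theorem}
\label{thm:detauction}
For every $d$, $\eps$ and $W$ there is a deterministic truthful mechanism, with voluntary participation and nonnegative payments, such that $\SW\ge(1-\eps)\OPT$ on every instance of degree $d$ with bids in $[1,W]$. Its number of probes depends only on $d$, $\eps$ and $W$.
\end{theorem}

\begin{proof}
Every list has at most $K=d\,(1+\log_{1+\eta}(W/\eta))$ contracts. Let $T=\lceil2KW/\eps\rceil$, and run $\Auc_L$ with $L=2^T$. By Claims~\ref{clm:cert} and~\ref{clm:active} and Lemma~\ref{lem:waste}, the output $\mu$ wastes at most $\eps M^*/(2W)$ items. Every marginal price is below $W$, and $M^*\le\OPT$ because every bid is at least $1$. So $\Loss(\mu)\le(\eps/2)\OPT$, and Claim~\ref{clm:dual} completes the proof.
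\end{proof}

\section{A Lower Bound for Deterministic Mechanisms}
\label{sec:lower}

We now show that some dependence on $W$ in Theorem~\ref{thm:detauction} is unavoidable, whatever the approximation ratio. We consider mechanisms that give each buyer at most one item, chosen among those she bids on. An LCA may probe any buyer or item, even one whose name it has not yet seen.

\begin{theorem}
\label{thm:lower}
Let $\alpha\ge1$, let $q\ge1$ be an integer, and let $n\ge10q^3$ and $W\ge(12\alpha^2)^q$. Consider the instances of degree $2$ with $n$ buyers, $n$ items and bids in $[1,W]$. No deterministic truthful mechanism with voluntary participation and nonnegative payments achieves $\SW\ge\OPT/\alpha$ on all of them and answers every query with at most $q$ probes.
\end{theorem}

Without truthfulness, $O(1)$ probes suffice for $\alpha=2$: offer every item to its highest bidder, and let her keep the most valuable item offered to her.

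Assume that such a mechanism exists. We build a path of buyers with geometrically increasing values, each of whom is almost indifferent between a cheaper and a more valuable item. Truthfulness fixes her choice between the two. The welfare guarantee then forces the next buyer to get the more valuable item exactly when she declines it. In this way the outcome at one end of the path comes to depend on the report at the other end.

We use two standard facts. A buyer who receives nothing pays nothing. And if the other reports are fixed, all reports that win a buyer a given item lead to the same payment, since otherwise one of them would be a profitable deviation from another.

\subsection{The construction}

Let $V_1=5\alpha$ and $\delta_1=1$. For $t\ge2$ let
\[
H_t=2\alpha V_{t-1},\qquad Y_t=3\alpha H_t,\qquad V_t=12\alpha^2V_{t-1},\qquad N_t=\lceil Y_t/\delta_{t-1}\rceil+1,\qquad\delta_t=H_t/N_t .
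\]
Note that $\delta_t\le V_t$, that $Y_t\le V_t$, and that $V_q\le W$. We use distinct buyers $a_1,\ldots,a_{q+1}$ and distinct items $b_1,\ldots,b_q$, whose names are chosen later. All other buyers bid on nothing.

Fix $2\le t\le q$. For $h\in[H_t,2H_t]$, let $E_t[h]$ be the instance with just two bids, both on $b_t$: buyer $a_t$ bids $Y_t$ and buyer $a_{t+1}$ bids $h$. Since $h<Y_t/\alpha$, buyer $a_t$ wins. Let $Q_t(h)\le Y_t$ be her payment. Then $Q_t(h)\ge1$. Otherwise, by truthfulness, she would also win when her value is $1$, and the welfare would be $1<h/\alpha$.

Consider the $N_t+1$ points $H_t+s\delta_t$, for $s=0,\ldots,N_t$. Two of them, $h_t<h'_t$, satisfy $|Q_t(h_t)-Q_t(h'_t)|\le Y_t/N_t<\delta_{t-1}$. So we can choose $y_t$ such that
\begin{equation}
\label{eq:y}
Q_t(h'_t)<y_t<Q_t(h_t)+\delta_{t-1}.
\end{equation}
We make these choices by a fixed rule. Then $h_t$, $h'_t$ and $y_t$ depend only on the names $a_t$, $b_t$ and $a_{t+1}$. We also set $h_1=1$ and $h'_1=2$, so that $h'_t-h_t\ge\delta_t$ for all $t$.

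For $1\le t\le q$, let $C_t[h]$ be the following instance:
\begin{itemize}[noitemsep]
\item $a_1$ bids on nothing;
\item for $2\le s\le t$, buyer $a_s$ bids $h'_{s-1}$ on $b_{s-1}$ and $y_s$ on $b_s$;
\item $a_{t+1}$ bids $h$ on $b_t$.
\end{itemize}
Let $C'_t[h]$ be the same instance, except that $a_1$ bids $3\alpha$ on $b_1$.

The bids in $C'_t[h'_t]$ sum to at most $V_t$. For $t=1$ the sum is $3\alpha+2$. Step $t$ adds $y_t+h'_t\le Y_t+V_{t-1}+2H_t$, and $2+6\alpha^2+4\alpha\le12\alpha^2$. In particular, all the bids we use lie in $[1,W]$, and all the instances have degree $2$.

\subsection{Choosing the names}

Random names make probes to unseen parts of the instance useless (cf.\ \cite{GHLMS16}).

\begin{claim}
\label{clm:names}
The names can be chosen so that the following hold.
\begin{enumerate}[label=(\roman*),noitemsep]
\item For $2\le t\le q$, the query on $a_t$ in $E_t[h_t]$ and in $E_t[h'_t]$ probes no $a_s$ or $b_s$ with $s<t$.
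\item For $2\le t\le q$, the query on $a_t$ in $C_{t-1}[h_{t-1}]$ and in $C'_{t-1}[h'_{t-1}]$ probes neither $b_t$ nor $a_{t+1}$.
\item The query on $a_{q+1}$ in $C_q[h'_q]$ probes neither $a_1$ nor $b_1$.
\end{enumerate}
\end{claim}

\begin{proof}
Fix $q+1$ disjoint pools of buyers and $q$ disjoint pools of items, each of size $z=\lfloor n/(q+1)\rfloor\ge5q^2$. Choose $a_t$ and $b_t$ uniformly and independently from the $t$-th pools, and say that they have \emph{index} $t$.

Each run in (i) is determined by $a_t$, $b_t$ and $a_{t+1}$. Each run in (ii) is determined by $a_1,\ldots,a_t$ and $b_1,\ldots,b_{t-1}$. In both cases the run is independent of the names that it must avoid. A probe lies in at most one pool, so each run fails with probability at most $q/z$.

For (iii), note that the answer to a probe in a pool of index $u$ is determined by the names of index at least $u-1$. Consider a modified run, in which the $s$-th probe is answered as if its target had no bids whenever it lies in a pool of index less than $q+2-s$. By induction on $s$, the $s$-th probe of this run is determined by the names of index at least $q+2-s$. So it hits a chosen name of smaller index with probability at most $1/z$. If no probe does, then the modified run is the true run. Since $q+2-s\ge2$ for all $s\le q$, it then probes neither $a_1$ nor $b_1$. Hence (iii) fails with probability at most $q/z$.

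There are fewer than $4q$ runs in total, and $4q^2/z<1$.
\end{proof}

\subsection{Propagating the difference}

Fix names as in Claim~\ref{clm:names}.

\begin{claim}
\label{clm:prop}
For $1\le t\le q$, buyer $a_{t+1}$ wins $b_t$ in $C_t[h_t]$, and wins nothing in $C'_t[h'_t]$.
\end{claim}

\begin{proof}
For $t=1$, both statements follow from the welfare guarantee. Let $t\ge2$, and assume the claim for $t-1$.

\smallskip
\emph{The instance $C_t[h_t]$.} We consider two deviations of $a_t$. Suppose first that she bids only $h_{t-1}$ on $b_{t-1}$. The resulting instance differs from $C_{t-1}[h_{t-1}]$ only at $b_t$ and $a_{t+1}$. By (ii) and the induction hypothesis, she wins $b_{t-1}$ and pays at most $h_{t-1}$. So her utility in $C_t[h_t]$ is at least $h'_{t-1}-h_{t-1}\ge\delta_{t-1}$.

Suppose next that she bids only $Y_t$ on $b_t$. The resulting instance differs from $E_t[h_t]$ only at names of index less than $t$. By (i), she wins $b_t$ and pays $Q_t(h_t)$. So if she won $b_t$ in $C_t[h_t]$, her utility would be $y_t-Q_t(h_t)$, which is less than $\delta_{t-1}$ by \eqref{eq:y}. Hence she does not win $b_t$.

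If $a_{t+1}$ did not win $b_t$ either, the welfare would be at most the sum of the bids on $b_1,\ldots,b_{t-1}$. This is at most $V_{t-1}<H_t/\alpha\le\OPT/\alpha$. So $a_{t+1}$ wins $b_t$.

\smallskip
\emph{The instance $C'_t[h'_t]$.} By (i), buyer $a_t$ can win $b_t$ for $Q_t(h'_t)<y_t$ by bidding only $Y_t$ on it. So her utility in $C'_t[h'_t]$ is positive.

Suppose that she wins $b_{t-1}$. Then she pays less than $h'_{t-1}$. Keep the other reports fixed, and change her true type so that she wants only $b_{t-1}$, with value $h'_{t-1}$. By (ii) and the induction hypothesis, bidding truthfully now wins her nothing. Submitting her old report gives her positive utility, which contradicts truthfulness. So $a_t$ wins $b_t$, and $a_{t+1}$ wins nothing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Claim~\ref{clm:prop}, buyer $a_{q+1}$ wins in $C_q[h_q]$, and she pays at most $h_q<h'_q$. By truthfulness she also wins in $C_q[h'_q]$. She wins nothing in $C'_q[h'_q]$. These two instances differ only at $a_1$ and $b_1$, so by (iii) the query on $a_{q+1}$ has the same answer in both. This is a contradiction.
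\end{proof}

\section{Open Questions}
\label{sec:open}

\paragraph{Open question 1}
With private lists we use doubly exponentially many probes, while with a public network a single exponential suffices for stable matching. Is the second exponential the true cost of privacy of the lists?

\paragraph{Open question 2}
Without incentives, almost stable matchings can be found in a constant number of rounds even when the lists on both sides are long \cite{CC26}. Can this be done by a strategyproof mechanism?

\paragraph{Open question 3}
Theorems~\ref{thm:detauction} and~\ref{thm:lower} show that deterministic auctions need a number of probes that grows with $W$, but the two bounds are far apart. What is the right rate? Our lower bound also uses buyers with two different values. Does it extend to buyers who have a private set and a single value?

\paragraph{Open question 4}
The join of fair assignments is feasible because every buyer wants only one item. Is there a similar construction for buyers with gross substitutes valuations, or one that improves the ratio $1/k$ of \cite{HMV} for single-minded buyers?

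\end{document}
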